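# Coupling sub-Riemannian Brownian motions: sharp rates and a threshold at step two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bénéfice constructed non-co-adapted couplings of subelliptic Brownian motions on $SU(2)$ and $SL(2,\mathbb R)$ with exponentially decaying tails. We prove a stronger bound for every step-two diffusion on a compact manifold, using co-adapted couplings. This fails in step three: we give a system of iterated integrals for which no co-adapted coupling ever meets, disproving a conjecture of Kendall. On $SU(2)$ and $SL(2,\mathbb R)$ we determine the optimal coupling rate, up to absolute constants, for all times and all starting points. This proves a conjecture of Luo and Neel. We also show that co-adapted couplings cannot attain this rate in large time.

## 1. Introduction

Consider the diffusion
$$dX_t=V_0(X_t)\,dt+\sum_{i=1}^mV_i(X_t)\circ d\omega^i_t.\tag{1}$$
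For a coupling of two copies started at $x$ and $y$, let $\tau$ be the first time after which they agree. The coupling is *successful* if $\tau<\infty$ almost surely. One always has $\mathbb P(\tau>t)\ge \mathrm{TV}_t(x,y)$, the total variation distance between the laws at time $t$. The coupling is *maximal* if equality holds for all $t$. It is *co-adapted* if the two driving noises are Brownian motions for a common filtration.

We write $d_{cc}$ for the Carnot–Carathéodory distance of $V_1,\dots,V_m$. Positive constants $c,C$ may change from line to line.

### Previous results

Bénéfice [B1] constructed non-co-adapted couplings with the following bounds, for $t$ bounded away from $0$:

* $\mathbb P(\tau>t)\le Ce^{-ct}d_{cc}(x,y)$ on $SU(2)$;
* $\mathbb P(\tau>t)\le C_qe^{-ct}d_{cc}(x,y)^{2q}$ for each $q<1$, when $x,y$ lie on one fibre of $SU(2)$ or $SL(2,\mathbb R)$.

Luo and Neel [LN, Theorem 1] then constructed an explicit maximal coupling from any two points of one fibre of these groups. Their tail bound is $Ce^{-ct}$ with $c$ unspecified. They asked for the sharp exponent, both for this coupling and for the *two-stage coupling*, in which it is preceded by a mirror coupling of the base motions. They conjectured that the sharp bound is linear in the vertical displacement, which corresponds to $q=1$. Sharp rates were known on Heisenberg groups and free step-two Carnot groups, through non-co-adapted couplings [BGM, LN, B3, ABBF].

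Successful co-adapted couplings were known for particular systems: the Heisenberg group [BCK], iterated time integrals [KP], all Lévy areas [K], polynomial integrals of planar Brownian motion [BK], and $SU(2)$ [B2]. Kendall [K] conjectured that they exist for every finite set of iterated integrals of Brownian motion with compatible initial conditions. The corresponding question for Hörmander diffusions is raised in [BK].

### New results

Call (1) a *step-two system* if the fields $V_i$ and $[V_i,V_j]$, $1\le i,j\le m$, span every tangent space, and one of the following holds:

* the state space $M$ is a closed connected manifold, the fields are smooth, and $d$ is a Riemannian distance;
* $M$ is a connected Lie group, and the fields and the Riemannian distance $d$ are left-invariant.

Put
$$\Delta_T(x,y)=\inf_{z\in M}\Big\{\frac{d_{cc}(x,z)}{\sqrt T}+\frac{d(z,y)}T\Big\}.$$

**Theorem 1.** *For every step-two system there are $c,C>0$ such that, for all $x,y\in M$ and $T\in(0,1]$, some co-adapted coupling from $(x,y)$ satisfies*
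$$\mathbb P(\tau>T)\le C\Delta_T(x,y).$$
*If $M$ is compact, the coupling can be chosen so that*
$$\mathbb P(\tau>t)\le Ce^{-ct}\Delta_T(x,y)\le Ce^{-ct}\,d(x,y)/T\qquad(t\ge T).$$

On $SU(2)$ one has $d\le Cd_{cc}$, and $d\asymp d_{cc}^2$ along a fibre. Theorem 1 therefore gives both bounds of [B1] on $SU(2)$, with $q=1$, without using symmetry or knowledge of the future.

For Brownian motion on a step-two Carnot group, dilation extends the first bound to all $T>0$. The coupling depends on $T$, so this does not contradict the fact [BGM] that no single Markovian coupling has the optimal vertical rate on the Heisenberg group.

The step-two hypothesis cannot be replaced by step three.

**Theorem 2.** *Let $m\ge77$. Consider the diffusion*
$$dB^i=d\omega^i,\qquad dB^{ij}=B^i\,d\omega^j,\qquad dB^{ijl}=B^{ij}\,d\omega^l,$$
*indexed by pairwise distinct $i,j,l\in\{1,\dots,m\}$. Under every co-adapted coupling, two copies started at different points almost surely never meet. The same holds for Brownian motion on some compact sub-Riemannian manifold of step three.*

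In particular, Kendall's conjecture is false.

We now return to the groups of [B1]. For $k=\pm1$ let
$$G_k=\{w+v\mathbf j:\ w,v\in\mathbb C,\ |w|^2+k|v|^2=1\},\qquad \mathbf j^2=-k,\quad \mathbf jz=\bar z\mathbf j.$$
Then $G_1=SU(2)$ and $G_{-1}\cong SL(2,\mathbb R)$. Brownian motion is (1) with $V_0=0$ and the left-invariant fields $V_1=\mathbf j/2$, $V_2=i\mathbf j/2$. This is the normalization of [B1]. The fibres are the circles $ge^{i\mathbb R}$.

If $g^{-1}g'=w+v\mathbf j$, put
$$s=|v|,\qquad \alpha=\arg w\in(-\pi,\pi]\quad(\alpha=0\text{ if }w=0).$$
Thus $s$ is $\sin(\rho/2)$ or $\sinh(\rho/2)$, where $\rho$ is the distance in the base, and $2|\alpha|$ is the vertical displacement. With $\bar t=\min(t,1)$, define
$$R_t=\begin{cases}\min\big\{1,\ e^{-t/4}\big(s/\sqrt{\bar t}+|\alpha|/\bar t\big)\big\}&\text{on }SU(2),\\[2pt] \min\big\{1,\ s/\sqrt{\bar t}+e^{-t/8}|\alpha|/\bar t\big\}&\text{on }SL(2,\mathbb R).\end{cases}$$
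On $SU(2)\subset\mathbb R^4$, the Euclidean distance is written $|g-g'|$.

**Theorem 3.** *There are absolute constants $c,C>0$ such that, for all $g,g'$ and all $t>0$, the two-stage coupling satisfies*
$$cR_t\le \mathrm{TV}_t(g,g')\le\mathbb P(\tau>t)\le CR_t.$$
*Moreover, for $t\geq1$ and uniformly in the starting points,*
$$\mathrm{TV}_t(g,g')=\frac{8}{3\pi}|g-g'|\,e^{-t/4}\big(1+O(e^{-t/4})\big)\quad\text{on }SU(2),\tag{2}$$
$$\mathrm{TV}_t(g,ge^{i\alpha})=2\big|\sin\tfrac\alpha2\big|\,e^{-t/8}\big(1+O(e^{-t/8})\big)\quad\text{on }SL(2,\mathbb R).\tag{3}$$

This proves the conjecture of Luo and Neel and identifies the exponents they asked for. The coupling is theirs, and (2) follows quickly from the known spectral decomposition [BB]. The new assertions are the uniform two-sided bound and (3).

**Theorem 4.** *Every co-adapted coupling satisfies*
$$\mathbb P(\tau>t)\ge\tfrac12|g-g'|\,e^{-4t/17}\quad(t\geq0)\qquad\text{on }SU(2),$$
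$$\mathbb P(\tau=\infty)\ge\max\big\{\tfrac2\pi\arctan s,\ \tfrac14|\sin\tfrac\alpha2|\big\}\qquad\text{on }SL(2,\mathbb R).$$

On $G_k$ we have $\Delta_T\le C(s/\sqrt T+|\alpha|/T)$. So for a prescribed horizon $T\le1$, co-adapted couplings are optimal up to a constant. In large time they lose in the exponent on $SU(2)$, since $4/17<1/4$. On $SL(2,\mathbb R)$ their least failure probability is of order $\min(1,s+|\alpha|)$, even on one fibre. The numbers $77$ and $4/17$ are not claimed to be optimal.

## 2. Proof of Theorem 1

As in [K], we use reflections and rotations of the noise. We show that together they contract a truncated Riemannian distance, and we iterate this on geometrically shrinking time intervals.

We use the standard differentiability and moment estimates for stochastic flows [Kun]. If $J_t$ is the differential of the flow of (1), then $J_t$ and $J_t^{-1}$ have moments of all orders, bounded uniformly in the starting point and in $t\le1$. (On a group, $J_t$ solves a linear equation in the left-invariant frame.) Hence solutions driven by the same noise satisfy
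$$\mathbb E\,d(X^x_t,X^y_t)\le Cd(x,y),\qquad t\le1.\tag{4}$$
We write $\omega^0_t=t$, and $e^{uV}$ for the flow of a vector field $V$.

### 2.1 A cost function

A *strategy* is a predictable functional $O_t(\omega)$ with values in the orthogonal group $O(m)$. It defines a co-adapted coupling, with $X$ driven by $\omega$ and $Y$ by $\omega'=\int O\,d\omega$. For $\ell,t\in(0,1]$ put
$$\kappa_\ell=\min(1,d/\ell),\qquad W^\ell_t(x,y)=\inf_O\mathbb E\,\kappa_\ell(X^x_t,Y^y_t).$$
This function has four properties.

**(W1)** $W_t^\ell\le C\kappa_\ell$. Take $O=I$ and use (4).

**(W2)** $W_t^\ell(x,z)\le W_t^\ell(x,y)+W_t^\ell(y,z)$. Indeed $\kappa_\ell$ is a metric, and two strategies compose to the strategy $O'_t(\omega')O_t(\omega)$.

**(W3)** $W_t^\ell$ is Lipschitz. For each $\varepsilon>0$ there is a countable Borel partition of $M\times M$ such that one strategy is $\varepsilon$-optimal throughout each piece. Indeed, by (4), the cost of a fixed strategy is $C/\ell$-Lipschitz in $(x,y)$.

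**(W4)** $W^\ell_{u+t}(x,y)\le\mathbb E\,W^\ell_t(X^x_u,Y^y_u)$ for any strategy on $[0,u]$. Concatenate it with the strategies from (W3).

### 2.2 Horizontal displacements

**Lemma 5.** *If $0<\ell\le t\le1$, then $W_t^\ell(x,y)\le Cd_{cc}(x,y)/\sqrt\ell$.*

*Proof.* First let $y=e^{\epsilon V_1}x$ with $\epsilon>0$. Other indices and negative $\epsilon$ are treated identically. Put $\eta_u=\epsilon-2\omega^1_u$, and let $\tau_0$ be its hitting time of $0$. Until $\tau_0$, drive $Y$ by $(-\omega^1,\omega^2,\dots,\omega^m)$. Afterwards take $O=I$.

Let $Z_u=e^{\eta_uV_1}X_u$, so that $Z_0=Y_0$ and $Z_{\tau_0}=X_{\tau_0}$. With $V_i^\eta=(e^{\eta V_1})_*V_i$,
$$dZ=-V_1(Z)\circ d\omega^1+\sum_{i\ne1}V_i^{\eta}(Z)\circ d\omega^i.$$
Up to time $\tau_0$, the process $Y$ solves the same equation with $\eta$ replaced by $0$.

Let $\psi(y,z)$ be a smooth truncation of $d(y,z)^2$, comparable to $\min(1,d^2)$ and constant when $d$ exceeds a small fixed number. Since $V_1^\eta=V_1$, the generator of $(Y,Z,\eta)$ sends $\psi$ to
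$$\Big(\hat V_0+\tfrac12\sum_{i\ge1}\hat V_i^2\Big)\psi,\qquad \hat V_i=V_i(y)\oplus V_i^\eta(z).$$
The fields $\hat V_i$ are tangent to $\{y=z,\ \eta=0\}$, so they preserve the property of vanishing to second order there. By compactness or left-invariance, the displayed function is therefore at most $C(\psi+\eta^2)$ for $|\eta|\le1$.

Let $\epsilon<r\le1$, and let $\sigma$ be the exit time of $\eta$ from $(0,r)$. Then $\mathbb P(\eta_\sigma=r)=\epsilon/r$ and $\mathbb E\sigma\le\epsilon r$. Itô's formula for $e^{-Cu}\psi(Y_u,Z_u)$ gives
$$\mathbb E\,\psi(Y_{\sigma\wedge1},Z_{\sigma\wedge1})\le Cr^2\,\mathbb E\sigma\le C\epsilon r^3.$$
By Markov's inequality,
$$\mathbb P\big(\tau_0>r^2\ \text{ or }\ d(X_{\tau_0},Y_{\tau_0})>r^2\big)\le C\epsilon/r.$$
This is trivially true for $r\le\epsilon$ as well. Using (4) after time $\tau_0$, we obtain
$$W_t^\ell(x,y)\le\mathbb P(\tau_0>\ell)+C\int_0^1\mathbb P\big(d(X_{\tau_0},Y_{\tau_0})>\ell u\big)\,du\le\frac{C\epsilon}{\sqrt\ell}.$$

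Now let $\dot\gamma=\sum b_iV_i(\gamma)$ with $|b|\le1$. For almost every $u$, the point $\gamma_{u+\epsilon}$ is within $o(\epsilon)$ of $e^{\epsilon b_m(u)V_m}\cdots e^{\epsilon b_1(u)V_1}\gamma_u$. By (W1), (W2) and the bound above, the Lipschitz function $u\mapsto W_t^\ell(\gamma_0,\gamma_u)$ has derivative at most $C/\sqrt\ell$ almost everywhere. Integrating proves the lemma. ∎

### 2.3 Contraction

A small rotation of the noise creates a drift along the brackets. It also creates a horizontal error, which Lemma 5 lets us remove cheaply.

**Lemma 6.** *There are $\delta,T_0\in(0,1/3]$ such that $W_{2T}^{\delta T}\le\kappa_{2\delta T}$ for all $T\le T_0$.*

*Proof.* Put $\ell=\delta T$. Since $W_{2T}^\ell\le1$, by (W2) and (W3) it suffices to prove
$$\limsup_{\epsilon\downarrow0}\frac\ell\epsilon\,W^\ell_{2T}(x,\gamma_\epsilon)\le\frac12\tag{5}$$
for every unit-speed geodesic $\gamma$, where $x=\gamma_0$.

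By the step-two hypothesis,
$$\dot\gamma_0=\sum_ib_iV_i(x)+\frac12\sum_{i,j}A_{ij}[V_j,V_i](x),$$
with $A$ antisymmetric and $|b|+|A|\le C$. Fix an integer $n\geq1$, and set
$$Q=A/T,\qquad t_l=lT/n,\qquad \xi_0=-b,\qquad \xi_l=-Q(\omega_{t_l}-\omega_{t_{l-1}})\quad(1\le l\le n).$$

Let $X$ start from $x$. Define an auxiliary process $Z^\epsilon$ with $Z^\epsilon_{0-}=\gamma_\epsilon$ as follows. Between the times $t_l$ it solves (1) driven by the Brownian motion $e^{\epsilon Q}\omega$. At each $t_l$, $0\le l\le n$, it jumps:
$$Z^\epsilon_{t_l}=e^{\epsilon\xi_l^mV_m}\cdots e^{\epsilon\xi_l^1V_1}Z^\epsilon_{t_l-}.$$
Apply (W4) between jumps. At each jump apply (W2) and Lemma 5, with remaining horizon $2T-t_l\ge\ell$. At time $T$ apply (W1). This gives
$$W^\ell_{2T}(x,\gamma_\epsilon)\le\frac C\ell\,\mathbb E\,d(X_T,Z_T^\epsilon)+\frac{C\epsilon}{\sqrt\ell}\sum_{l=0}^n\mathbb E|\xi_l|.\tag{6}$$
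The last sum is at most $C\sqrt{n/T}$.

We have $Z^0=X$. The map $\epsilon\mapsto Z_T^\epsilon$ is almost surely $C^1$, with derivative bounded in $L^2$ for $\epsilon\in[0,1]$. Hence $\epsilon^{-1}\mathbb E\,d(X_T,Z^\epsilon_T)\to\mathbb E|\dot Z_T|$, where the dot denotes the derivative at $\epsilon=0$.

For a vector field $U$ write $U(t)=J_t^{-1}U(X_t)\in T_xM$. Then $dU(t)=\sum_{j\ge0}[V_j,U](t)\circ d\omega^j$. Variation of constants gives
$$J_T^{-1}\dot Z_T=\dot\gamma_0+\sum_{i,j}Q_{ij}\int_0^TV_i(t)\circ d\omega^j_t+\sum_{l=0}^n\sum_i\xi_l^iV_i(t_l).$$
Put $\hat\omega_t=\omega_t-\omega_{t_{l-1}}$ for $t\in(t_{l-1},t_l]$. Integration by parts over this interval yields
$$\int V_i(t)\circ d\omega^j_t-V_i(t_l)\hat\omega^j_{t_l}=-\int\hat\omega^j_t\,dV_i(t)-\frac12\int[V_j,V_i](t)\,dt,$$
with an Itô integral on the right. Therefore
$$J_T^{-1}\dot Z_T=\sum_{i,j}\frac{A_{ij}}{T}\Big(\frac12\int_0^T\big([V_j,V_i](0)-[V_j,V_i](t)\big)dt-\int_0^T\hat\omega^j_t\,dV_i(t)\Big).$$

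The Itô coefficients of $V_i(t)$ and $[V_j,V_i](t)$ are bounded in every $L^p$, and $\|\hat\omega_t\|_{L^4}\le C\sqrt{T/n}$. The two integrals thus have $L^2$ norms at most $CT^{3/2}$ and $CT/\sqrt n$. By Cauchy–Schwarz, $\mathbb E|\dot Z_T|\le C(\sqrt T+n^{-1/2})$.

By (6), the left side of (5) is at most
$$C\big(n^{-1/2}+\sqrt T+\sqrt{n\delta}\big),$$
where $C$ depends only on the system. Choose $n$ large, and then $T_0$ and $\delta$ small. ∎

### 2.4 Iteration

Let $T\le1$ and $\varepsilon>0$. Put $S=T_0T$ and $\ell_p=2^{-p}\delta S$. By Lemma 5, (W1) and (W2), some strategy on $[0,S]$ achieves
$$\mathbb E\,\kappa_{\ell_0}(X_S,Y_S)\le C\Delta_T(x,y)+\varepsilon/2.$$
Follow it with stages $p=1,2,\dots$ of lengths $2^{1-p}S$. They end at times $u_p\uparrow3S\le T$; set $u_0=S$. By Lemma 6 and (W3), stage $p$ can be chosen so that
$$\mathbb E\,\kappa_{\ell_p}(X_{u_p},Y_{u_p})\le\mathbb E\,\kappa_{\ell_{p-1}}(X_{u_{p-1}},Y_{u_{p-1}})+2^{-p-1}\varepsilon.$$
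Take $O=I$ after time $3S$. The result is a strategy, so $X$ and $Y$ are continuous solutions of (1).

On $\{X_{3S}\ne Y_{3S}\}$ we have $\kappa_{\ell_p}(X_{u_p},Y_{u_p})\to1$. Fatou's lemma gives
$$\mathbb P(\tau>T)\le C\Delta_T(x,y)+\varepsilon.\tag{7}$$
For $x\ne y$, take $\varepsilon=\Delta_T(x,y)>0$. The case $x=y$ is trivial.

Now let $M$ be compact. Fix a small open ball $U$ on which (7), with $T=1$ and $\varepsilon=1/4$, gives success probability at least $1/2$. By (W3) these strategies can be chosen measurably in the starting points. By the support theorem and Chow's theorem, $\mathbb P_x(X_1\in U)>0$ for every $x$. This function is lower semicontinuous, so it is bounded below by some $p_0>0$.

After time $T$, and until the copies meet, repeat the following block of length two. Run the copies independently for one unit of time. Then apply the strategy just described if both lie in $U$, and any strategy otherwise. Each block succeeds with conditional probability at least $p_0^2/2$. This gives the exponential bound and proves Theorem 1. ∎

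## 3. Proof of Theorem 2

Kendall [K] observed that reflection and synchronous controls cannot couple all Lévy areas in dimension at least three, because a logarithmic norm is a submartingale under both. In step three we find a logarithmic norm that is a local submartingale under every control.

Let $\mathcal A$ be the real unital associative algebra generated by $e_1,\dots,e_m$, in which every word with a repeated letter or with more than three letters vanishes. Declare the remaining words orthonormal. With $\omega=\sum\omega^ie_i$ and
$$B=1+\sum B^ie_i+\sum B^{ij}e_ie_j+\sum B^{ijl}e_ie_je_l,$$
the equation reads $dB=B\,d\omega$. Its Itô and Stratonovich forms coincide because $e_i^2=0$.

Take a co-adapted coupling $(B,B')$ with $B_0\neq B_0'$. Write $d\langle\omega^i,\omega'^j\rangle=K_{ij}\,dt$, so that $\|K\|_{\rm op}\le1$. Put $H=K-I$ and $\beta=2m-2\operatorname{tr}K$. Since $\|K\|_{\rm HS}^2\le m$, we have $\|H\|_{\rm HS}^2\le\beta$.

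Decompose $q=B^{-1}B'=1+q_1+q_2+q_3$ by word length. Since $e_iqe_i=0$, Itô's formula gives
$$\begin{aligned}dq_1&=d\omega'-d\omega,\\ dq_2&=q_1\,d\omega'-d\omega\,q_1-\textstyle\sum H_{ij}e_ie_j\,dt,\\ dq_3&=q_2\,d\omega'-d\omega\,q_2-\textstyle\sum H_{ij}e_iq_1e_j\,dt.\end{aligned}$$
The two drifts have norms at most $\sqrt\beta$ and $\sqrt\beta\,|q_1|$.

**The noise cannot be cancelled.** Let $u$ be homogeneous of degree $n\in\{1,2\}$. The total quadratic variation rate of $u\,d\omega'-d\omega\,u$ is
$$2(m-n)|u|^2-2\sum_{i,j}K_{ij}\langle e_iu,ue_j\rangle.$$
For $n=1$ the last sum is $\sum_{i\ne j}K_{ij}u_iu_j$. For $n=2$ it is $\sum_l\sum_{i\ne j}K_{ij}u_{il}u_{lj}$, with $u_{ii}=0$. The matrix $K$ with its diagonal removed has operator norm at most $2$, so in both cases the sum is at most $2|u|^2$. The rate is therefore at least $(2m-8)|u|^2$.

Put $x_n=|q_n|^2$ and $x_0=1$. The drifts $b_n$ of $x_n$ satisfy
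$$b_1=\beta,\qquad b_2\ge(2m-8)x_1-2\sqrt{\beta x_2},\qquad b_3\ge(2m-8)x_2-2\sqrt{\beta x_1x_3}.\tag{8}$$
For $h$ of degree one, $|uh|$ and $|hu|$ are at most $|u||h|$. Hence
$$d\langle x_n\rangle\le16\,x_{n-1}x_n\,dt.\tag{9}$$

**The submartingale.** Before the first meeting, define $\Phi$ implicitly by
$$y_1+y_2+y_3=1,\qquad y_n=x_ne^{-n\Phi}.$$
(Then $e^{\Phi/2}$ is a homogeneous norm of the kind introduced in [HS].) The function $\Phi$ is smooth for $q\ne1$ and tends to $-\infty$ as $q\to1$. Itô's formula, applied to the defining identity, gives
$$\Big(\sum ny_n\Big)d\Phi=\sum e^{-n\Phi}dx_n-\sum ne^{-n\Phi}d\langle x_n,\Phi\rangle+\frac12\Big(\sum n^2y_n\Big)d\langle\Phi\rangle.\tag{10}$$

Let $S=y_1+y_2$. By (8), the drift of the first sum on the right is at least
$$e^{-\Phi}\big[\beta+(2m-8)S-2\sqrt\beta\,(\sqrt{y_1}+\sqrt{y_2})\big]\ge(2m-10)Se^{-\Phi}.$$
By (9), the volatilities (square roots of the bracket rates) of its three terms add up to at most
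$$\Sigma=4e^{-\Phi/2}\big(\sqrt{y_1}+\sqrt{y_1y_2}+\sqrt{y_2y_3}\big)\le4e^{-\Phi/2}\sqrt{3S}.$$
Since $\sum ny_n\ge1$, the volatility of $\Phi$ is also at most $\Sigma$. The second sum in (10) is therefore at most $3\Sigma^2dt\le144Se^{-\Phi}dt$. The last term is nonnegative.

Thus the right side of (10) has drift at least $(2m-154)Se^{-\Phi}\ge0$. So $\Phi$ is a continuous local martingale plus an increasing process. A continuous local martingale is a time-changed Brownian motion, and almost surely does not tend to $-\infty$. Hence the two copies never meet.

**Compatibility and the compact example.** The elements $1+te_i$ generate a Carnot group $N$ of step three, and $B$ started in $N$ is its Brownian motion. Hörmander's condition holds on $N$. Any two of its points, such as $1$ and $1+e_1$, are therefore compatible initial conditions.

The Lie algebra of $N$ has rational structure constants, so by Malcev's theorem $N$ has a cocompact lattice $\Gamma$. A co-adapted coupling on $\Gamma\backslash N$ from distinct points lifts to $N$. A meeting in the quotient would be a meeting of $\gamma B$ and $B'$ for some $\gamma\in\Gamma$. Each of these countably many events has probability zero. ∎

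## 4. Proof of Theorem 3

Let $\omega=\omega^1+i\omega^2$. Brownian motion $B=a+b\mathbf j$ on $G_k$ solves $dB=\frac12B\,d\omega\,\mathbf j-\frac k4B\,dt$, that is,
$$da=-\tfrac k2b\,d\bar\omega-\tfrac k4a\,dt,\qquad db=\tfrac12a\,d\omega-\tfrac k4b\,dt.\tag{11}$$
For a co-adapted coupling write $d\omega\,d\bar\omega'=2\mu\,dt$ and $d\omega\,d\omega'=2\nu\,dt$. By the product rule, $B^{-1}B'=w+v\mathbf j$ satisfies
$$\begin{aligned}dw&=\tfrac k2(\bar v\,d\omega-v\,d\bar\omega')+\tfrac k2(\mu\bar w-w)\,dt,\\ dv&=\tfrac12(w\,d\omega'-\bar w\,d\omega)+\tfrac k2(\nu\bar v-v)\,dt.\end{aligned}\tag{12}$$
Put $\lambda=1/4$ if $k=1$, and $\lambda=1/8$ if $k=-1$.

### 4.1 Points on one fibre

Start $B$ at $1$. By (11), $e^{kt/4}a_t$ is a conformal local martingale, so it never vanishes, and
$$\log a_t=k(M_t-t/4)+i\vartheta_t.$$
Here $M$ and $\vartheta$ are orthogonal local martingales with common bracket $A_t=\frac14\int_0^t|b_u/a_u|^2du$.

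We use the standard skew-product decomposition [B1, §2.2; BDW]: given the path of $|a|$, the variable $\vartheta_t$ is centred Gaussian with variance $A_t$. Also, $\arg b_t$ is uniform and independent of the path of $a$, by invariance under conjugation by $e^{i\theta}$.

A wrapped Gaussian density is even and decreasing on $[0,\pi]$. The half-circle on which it exceeds its translate by $\alpha$ therefore does not depend on the variance. Integrating its Fourier series over that half-circle gives
$$\mathrm{TV}_t(1,e^{i\alpha})=\frac4\pi\,\mathbb E\sum_{n\ge1,\ n\text{ odd}}\frac{\sin(n|\alpha|/2)}n\,e^{-n^2A_t/2}.\tag{13}$$

**Small time.** Let $t\le1$. For both values of $k$ we have $|b_u/a_u|^2\ge1-e^{2M_u-u/2}$. If $\sup_{u\le t}M_u\le t/16$, integration over $[t/2,t]$ gives $A_t\ge\frac t8(1-e^{-t/8})>t^2/100$. The exponential martingale inequality then yields
$$\mathbb P(A_t\le xt^2)\le e^{-1/(512x)}\qquad(0<x\le1/100).$$
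Hence $\mathbb EA_t^{-p}\le C_pt^{-2p}$ for all $p>0$. Since $\sum_{n\ge1}e^{-n^2A/2}\le CA^{-1/2}$, the quantity (13) is at most $C|\alpha|/t$.

**Large time on $SU(2)$.** In the representation of spin $l\in\frac12\mathbb N$, minus the generator has eigenvalues $\frac12(l(l+1)-n^2)\ge l/2$, where $n=-l,\dots,l$; see [BB]. For $l=1/2$ the eigenvalue is $1/4$, and the eigenfunctions are the linear functions on $\mathbb R^4$. For $l\ge1$, the corresponding term of the heat kernel has $C^1$ norm at most $Cl^3e^{-lt/2}$. So for $t\ge1$, with respect to normalized Haar measure,
$$p_t(g,h)-p_t(g',h)=4e^{-t/4}\langle g-g',h\rangle+O\big(|g-g'|e^{-t/2}\big).$$
A coordinate on $S^3$ has mean absolute value $4/(3\pi)$. This proves (2).

**Large time on $SL(2,\mathbb R)$.** Put $N=a+\bar b$, which is never zero. By (11),
$$d\log N=\tfrac12(\bar N/N)\,d\bar\omega+\tfrac14dt.\tag{14}$$
So the continuous argument of $N_t$ is a Brownian motion with variance $t/4$. It equals $\vartheta_t+\operatorname{Arg}(1+r_te^{iU})$, where $r_t=|b_t/a_t|<1$, and $U$ is uniform on $(-\pi,\pi)$ and independent of the path of $a$. Taking characteristic functions gives
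$$e^{-\xi^2t/8}=\mathbb E\big[e^{-\xi^2A_t/2}H_\xi(r_t)\big],\qquad H_\xi(r)=\mathbb E\cos\big(\xi\operatorname{Arg}(1+re^{iU})\big).\tag{15}$$

Since $|\operatorname{Arg}(1+re^{iU})|\le|U|/2$, for $0<\xi<2$ we have
$$H_\xi(r)\ge H_\xi(1)=\frac{\sin(\pi\xi/2)}{\pi\xi/2}>0.$$
Taking $\xi=\sqrt3$ gives $\mathbb Ee^{-3A_t}\le Ce^{-3t/8}$. By Hölder's inequality, for $t\ge1$,
$$\mathbb E\sum_{n\ge3}e^{-n^2A_t/2}\le C\,\mathbb E\big[e^{-2A_t}A_1^{-1/2}\big]\le C\big(\mathbb Ee^{-3A_t}\big)^{2/3}\le Ce^{-t/4}.$$

The unit vectors in the directions of $1+re^{iU}$ and $1+e^{iU}$ differ by at most $2\sqrt{(1-r)/|1+e^{iU}|}$. Hence $|H_1(r_t)-2/\pi|\le C\sqrt{1-r_t}\le C/|a_t|$. The process $e^{t/4}/a_t$ is a local martingale, bounded on bounded time intervals, so
$$\mathbb E\big[e^{-A_t/2}/|a_t|\big]=\mathbb E[1/a_t]=e^{-t/4}.$$
Now (15) with $\xi=1$ gives $\mathbb Ee^{-A_t/2}=\frac\pi2e^{-t/8}+O(e^{-t/4})$. Insert these estimates in (13) and use $|\sin nx|\le n|\sin x|$. This proves (3).

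On both groups we have shown that
$$\mathrm{TV}_t(g,ge^{i\alpha})\le C|\alpha|e^{-\lambda t}/\bar t\qquad(t>0).\tag{16}$$

### 4.2 The two-stage coupling

Write $s_t,\alpha_t$ for the displacements at time $t$. Until $\tau_1=\inf\{t:s_t=0\}$, take $d\omega'=-(v/\bar v)\,d\bar\omega$. Then (12) becomes
$$dw=k\bar v\,d\omega-\tfrac k2w\,dt,\qquad dv/v=-s^{-2}\operatorname{Re}(\bar w\bar v\,d\omega)-k\,dt.$$
In particular $v/\bar v$ is constant. So $B'$ is the image of $B$ under a fixed isometry that reverses the orientation of the base. On the base this isometry is the reflection in the geodesic where the projections meet, and the first stage is the usual mirror coupling. Moreover
$$ds=\sqrt{1-ks^2}\,d\beta-ks\,dt\tag{17}$$
for a real Brownian motion $\beta$. While $w\ne0$, the continuous argument of $w$ is a local martingale with bracket rate $s^2/|w|^2$.

From time $\tau_1$ on, use the maximal coupling of [LN]. Given the past, the tail of $\tau-\tau_1$ is then bounded by (16) with $\alpha=\alpha_{\tau_1}$.

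Let $h(s)=\int_0^s(1-kx^2)^{-1}dx$. Then $h(s_t)$ is a local martingale with bracket rate $(1-ks_t^2)^{-1}$. For $s_0<r\le1/2$, the exit time $\sigma$ of $s_t$ from $(0,r)$ therefore satisfies
$$\mathbb P(s_\sigma=r)\asymp s_0/r,\qquad\mathbb E\sigma\le Cs_0r.\tag{18}$$
The increment of $\arg w$ up to time $\sigma$ has second moment at most $Cs_0r^3$. Markov's inequality gives
$$\mathbb P\big(\tau_1>r^2\ \text{ or }\ |\alpha_{\tau_1}|>|\alpha_0|+r^2\big)\le Cs_0/r.\tag{19}$$
This is trivial for $r\le s_0$, and it extends to $r\le2$ by monotonicity. Integrating it, for $0<t\le4$,
$$\mathbb E\big[\min(1,|\alpha_{\tau_1}|/t);\ \tau_1<\infty\big]\le|\alpha_0|/t+Cs_0/\sqrt t.\tag{20}$$

For $t\le1$, split according to whether $\tau_1\le t/2$. Then (16), (19) and (20) give $\mathbb P(\tau>t)\le C(s_0/\sqrt t+|\alpha_0|/t)$.

For $t\ge1$, use (20) with $t$ replaced by $4$. The same estimates give
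$$\mathbb P(\tau>t,\ \tau_1\le\tfrac12)\le Ce^{-\lambda t}(s_0+|\alpha_0|),\qquad\mathbb P(\tau_1>\tfrac12)\le Cs_0.$$
This proves the upper bound when $k=-1$.

When $k=1$, the generator of (17) sends $f(s)=1+\log(1+s)\in[1,2]$ to $-1/2\le-f/4$. Hence $\mathbb Ee^{\tau_1/4}\le2$ from every starting point. By (16) and the Markov property at time $1/2$,
$$\mathbb P(\tau>t,\ \tau_1>\tfrac12)\le Ce^{-t/4}\,\mathbb E\big[e^{\tau_1/4};\ \tau_1>\tfrac12\big]\le Cs_0e^{-t/4}.$$
Thus $\mathbb P(\tau>t)\le CR_t$ in all cases.

### 4.3 The lower bound

By the reflection principle, the mirror coupling is maximal on the base [Kuw]. So $\mathrm{TV}_t\ge\mathbb P(\tau_1>t)$.

For $t\le1$, (17) gives $\mathbb Es_{t\wedge\tau_1}=e^{-kt}s_0$ and $\mathbb Es_{t\wedge\tau_1}^2\le C(s_0^2+t)$. By Cauchy–Schwarz, $\mathbb P(\tau_1>t)\ge c$ when $s_0\ge\sqrt t/2$. For smaller $s_0$, first wait for $s$ to reach $\sqrt t/2$ and use (18). Hence
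$$\mathrm{TV}_t\ge c\min(1,s_0/\sqrt t)\qquad(t\le1).$$
When $k=-1$ the scale function is $h=\arctan$, so for every $t$,
$$\mathrm{TV}_t\ge\mathbb P(\tau_1=\infty)=\tfrac2\pi\arctan s_0.\tag{21}$$

The remaining bounds come from eigenfunctions of the heat semigroup $P_t$. If $|f|\le1$ and $P_tf=e^{-\theta t}f$, then $\mathrm{TV}_t(g,g')\ge\frac12e^{-\theta t}|f(g)-f(g')|$. Take $g=1$ and $g'=w+v\mathbf j$.

* Let $t\le1$ and $\alpha\ne0$. Take $f=a^{kn}$ with $n=\lfloor\min(1/t,\pi/|\alpha|)\rfloor$. By (11), $\theta=n/4$. Since $|1-w^{kn}|\ge\sin(n|\alpha|/2)$, we get $\mathrm{TV}_t\ge c\min(1,|\alpha|/t)$.
* On $SU(2)$, linear functions give $\mathrm{TV}_t\ge\frac12e^{-t/4}|g-g'|$, and $|g-g'|\asymp s+|\alpha|$.
* On $SL(2,\mathbb R)$, conjugate by a unit complex number so that $\bar v/w\ge0$. By (14), $f=N/|N|$ has $\theta=1/8$, and $f(g')=e^{i\alpha}$. So $\mathrm{TV}_t\ge e^{-t/8}|\sin(\alpha/2)|$.

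Together these bounds give $\mathrm{TV}_t\ge cR_t$. ∎

## 5. Proof of Theorem 4

We may assume that the copies move together after their first meeting. This preserves co-adaptedness and can only decrease $\tau$.

### 5.1 The group $SU(2)$

For unit complex numbers $z,z'$, the covariation rate of $\operatorname{Re}(z\omega)$ and $\operatorname{Re}(z'\omega')$ is $\operatorname{Re}(z\bar z'\mu+zz'\nu)$, and this is at most $1$. Hence $|\mu|+|\nu|\le1$.

Put $n=\operatorname{Re}(\bar v^2\nu)/s^2$, with $n=0$ when $s=0$. By (12), $w$ has drift $\frac12(\mu\bar w-w)$, and
$$(dw)^2=-s^2\mu\,dt,\qquad dw\,d\bar w=s^2(1-n)\,dt,\qquad s^2=1-|w|^2.$$
The corresponding diffusion operator $\mathcal L$ on the unit disc is affine in $(\mu,n)$, and $|\mu|+|n|\le1$.

Let $x=\operatorname{Re}w$, $r=\sqrt{2-2x}=|B-B'|$, and $F=\sqrt{r^2+s^2/8}$. Then $r\le F\le2$. We claim that
$$\mathcal LF\ge-\tfrac4{17}F\qquad(w\ne1).\tag{22}$$
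By continuity we may assume $s>0$. It suffices to check the extreme points of $\{|\mu|+|n|\le1\}$. Since $F$ is a convex function of $(r,s)$,
$$F\mathcal LF\ge r\mathcal Lr+\tfrac18s\mathcal Ls.$$
Put $S=s^2/r^2\in[0,1]$, so that $F^2=r^2(1+S/8)$.

*Case $\mu=0$, $n=\pm1$.* Here $\mathcal L=\frac\theta2s^2\Delta-\frac12w\cdot\nabla$ with $\theta\in\{0,1\}$. Using $s^2\le1-x^2$,
$$r\mathcal Lr=\frac x2-\frac{\theta s^2}{2r^2}\ge-\frac{r^2}8,\qquad s\mathcal Ls=-\theta s^2+\frac{1-\theta}2|w|^2\ge-s^2.$$
Hence $\mathcal LF/F\ge-\frac{1+S}{8+S}\ge-\frac29>-\frac4{17}$.

*Case $n=0$, $\mu=-e^2$ with $e\in\mathbb C$, $|e|=1$.* Here $\mathcal L=\frac12s^2\partial_e^2-u\,\partial_e$, where $u=w\cdot e$ is the real scalar product. Put $y=(w-1)\cdot e$, so that $y^2\le|w-1|^2=r^2(1-S)$. Direct differentiation gives
$$r\mathcal Lr+\tfrac18s\mathcal Ls=u(u-y)-\frac S2(u-y)^2+\frac{u^2-s^2}{16}.$$
The minimum of this quadratic over $u\in\mathbb R$ is
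$$-\frac{4(1+S/8)}{17-8S}\,y^2-\frac{s^2}{16}\ \ge\ -F^2\Big(\frac{4(1-S)}{17-8S}+\frac S{16}\Big).$$
Since $\frac{4(1-S)}{17-8S}\le\frac4{17}-\frac{36}{289}S$, the bracket is at most $4/17$. This proves (22).

Apply Itô's formula until $r$ falls below $\varepsilon$, and let $\varepsilon\to0$. We obtain
$$|g-g'|\le F(w_0)\le e^{4t/17}\,\mathbb E[F(w_t);\tau>t]\le2e^{4t/17}\,\mathbb P(\tau>t).$$

### 5.2 The group $SL(2,\mathbb R)$

The bound $\frac2\pi\arctan s_0$ follows from (21). It also gives the second bound when $s_0\ge1$, so assume $s_0<1$.

Let $\sigma$ be the first time at which $s_t=1$. By co-adaptedness and (21), on $\{\sigma<\infty\}$ the conditional probability of never coupling is at least $1/2$. Therefore
$$\lim_{t\to\infty}\mathbb P(\tau>\sigma\wedge t)\le2\,\mathbb P(\tau=\infty).\tag{23}$$

Let $D_t$ be the continuous argument of $N'_t/N_t$, with $N$ as in (14). It is a martingale. Normalize the starting points as in §4.3, so that $D_0=\alpha_0$. The group law gives $N'/N=w+\bar v\bar N/N$, and hence $|\sin(D-\alpha)|\le s/|w|$.

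Put $u=1-\operatorname{Re}(e^{-2i\alpha}\mu)\ge0$. By (12), the drift of $\log|w|$ is
$$\tfrac12-\operatorname{Re}\frac{\mu}{2w^2}=\frac{s^2+u}{2|w|^2}.$$
Writing $|dZ|^2$ for $dZ\,d\bar Z$, equation (14) gives
$$d\langle D\rangle\le\tfrac14\big|e^{2iD}d\omega'-d\omega\big|^2\le\tfrac12\big|e^{2i\alpha}d\omega'-d\omega\big|^2+\big|e^{2iD}-e^{2i\alpha}\big|^2dt\le\Big(2u+\frac{4s^2}{|w|^2}\Big)dt.$$
Before $\sigma$ we have $1\le|w|^2\le2$, so this rate is at most eight times the drift of $\log|w|$. After $\tau$ we have $w=1$ and $e^{iD}=1$. Consequently
$$\mathbb E\langle D\rangle_{\sigma\wedge t}\le8\,\mathbb E\log|w_{\sigma\wedge t}|\le4\log2\;\mathbb P(\tau>\sigma\wedge t).$$

Itô's formula for $e^{iD}$ now gives
$$2\big|\sin\tfrac{\alpha_0}2\big|\le\mathbb E\big|e^{iD_{\sigma\wedge t}}-1\big|+\tfrac12\mathbb E\langle D\rangle_{\sigma\wedge t}\le4\,\mathbb P(\tau>\sigma\wedge t).$$
Let $t\to\infty$ and use (23). ∎
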